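\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\title{Generic vanishing for Berkovich spaces and dual complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\an}{{\operatorname{an}}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\dpt}{\operatorname{depth}}
\newcommand{\DB}{\underline{\Omega}^0}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{say}[thm]{}
\newtheorem{step}{Step}

\begin{document}

\begin{abstract}
We establish a generic vanishing theorem for the topological cohomology of Berkovich spaces. It gives $(-1)^d\chi(X^{\an})\geq 0$ for every complex degeneration of $d$-dimensional Cohen--Macaulay schemes which are finite over a totally degenerate abelian variety, with no condition on the tropicalization. We also show that the cohomology of the dual complex of a semistable degeneration, with arbitrary complex local coefficients, embeds into that of the general fiber.
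\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the topology of degenerations of varieties which are finite over abelian varieties. Let $(C,o)$ be a pointed smooth complex algebraic curve. Let $k$ be an algebraic closure of $\mathbb C(C)$, with a fixed extension of the valuation at $o$. A projective scheme $X$ over $k$ is thus a one-parameter degeneration, up to finite base change. We write $X^{\an}$ for the topological space underlying its Berkovich analytification. When $X$ is smooth, $X^{\an}$ has the homotopy type of the dual complex of a semistable model.

For an abelian variety $A$ over $k$, the space $A^{\an}$ is homotopy equivalent to a real torus of dimension $\dim A-b$, where $b$ is the dimension of the abelian part of the reduction. We call $b$ the {\em abelian rank}. If $b=0$, then $A$ is {\em totally degenerate}.

\begin{thm}[{see Theorem \ref{gv}}]\label{main}
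Let $A$ be an abelian variety over $k$ of abelian rank $b$ and set $\Lambda=\pi_1(A^{\an})$. Let $f:X\to A$ be a finite morphism such that $\dpt \mathcal O_{X,x}\geq\delta$ for every closed point $x\in X$.
\begin{itemize}
\item[(i)] For every $\xi$ in a non-empty Zariski open subset of $\Hom(\Lambda,\mathbb C^*)$,
$$H^i(X^{\an},\mathbb C_\xi)=0\quad\text{for all } i<\delta-b.$$
\item[(ii)] If $A$ is totally degenerate and $X$ is Cohen--Macaulay of pure dimension $d$, then
$$0\leq(-1)^d\chi(X^{\an})\leq(-1)^d\chi(X,\DB_X).$$
\end{itemize}
\end{thm}

Here $\mathbb C_\xi$ is the rank one local system defined by $\xi$, and $\DB_X$ is the Du Bois complex. For smooth $X$, the upper bound in (ii) is $\chi(X,\omega_X)$.

Green and Lazarsfeld \cite{gl} proved that $(-1)^d\chi(X,\mathcal O_X)\geq 0$ for a smooth $d$-dimensional subvariety of an abelian variety. Hiatt, Simpson, Wang, and Wu \cite{hsww} recently found a topological counterpart, building on Hacking \cite{hacking} and Payne \cite{payne}. They proved $(-1)^d\chi\geq0$ for {\em H-regular} subvarieties of tropical abelian varieties. These are locally modeled on tropicalizations of very affine varieties with a smooth transversal compactification all of whose strata are connected. In particular, all their multiplicities are one. They also showed that the inequality fails for general tropical subvarieties, and asked for a generic vanishing theory and for wider classes on which it holds.

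Theorem \ref{main} settles the corresponding problem for algebraic degenerations. Once the tropicalization is replaced by the Berkovich space, nothing has to be assumed about the way $X$ degenerates. The only hypothesis concerns the singularities of $X$ itself. It allows non-reduced schemes, as well as schemes on which the shifted constant sheaf is not perverse. For smooth $X$, statement (ii) is a short combination of \cite{gl} with a theorem of Berkovich and a density lemma, although we know no reference for it. In that case we prove more.

\begin{thm}[{see Theorem \ref{dual}}]\label{main2}
Let $X$ be a smooth connected $d$-dimensional variety over $k$ which is finite over a totally degenerate abelian variety. Let $\Delta$ be the dual complex of a projective semistable model, and let $\widetilde\Delta\to\Delta$ be the covering with group $\Gamma=H_1(\Delta,\mathbb Z)/\mathrm{torsion}$. Then $H^i_c(\widetilde\Delta,\mathbb C)=0$ for $i\neq d$, and
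$$\codim\{\xi\in\Hom(\Gamma,\mathbb C^*)\mid H^i(\Delta,\mathbb C_\xi)\neq0\}\geq d-i$$
for every $i$.
\end{thm}

\begin{say}[Weight zero and coherent cohomology]
By Berkovich's theorem, $H^i(X^{\an},\mathbb Q)$ is the weight zero part of the limit mixed Hodge structure. It is therefore controlled by $\Gr^0_F$ alone. On $\Gr^0_F$, one can compare cohomology with compact support with the cohomology of very negative line bundles. This is why depth is the right hypothesis. The characters of $\Lambda$ form only a small part of $\Pic^0(A)$, but we will see that the torsion ones are dense in a subvariety of codimension at most $b$.
\end{say}

Both $\delta$ and $b$ are needed in Theorem \ref{main}.

\begin{ex}
Let $A_1$ and $A_2$ be totally degenerate abelian surfaces, and set $X=(A_1\times0)\cup(0\times A_2)\subset A_1\times A_2$. Then $d=2$ and $\delta=1$. The space $X^{\an}$ is homotopy equivalent to a wedge of two tori, so $\chi(X^{\an})=-1$.
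\end{ex}

\begin{ex}
Let $B$ be a constant abelian variety of dimension $b$. Let $C_1,\dots,C_m$ be totally degenerate curves of genera $g_j\geq2$. Then $X=B\times\prod_jC_j$ is smooth of dimension $d=b+m$ and embeds into $B\times\prod_jJ(C_j)$. Theorem \ref{berk} and the K\"unneth formula, applied to finite coverings, give
$$H^m(X^{\an},\mathbb C_\xi)\simeq\bigotimes_jH^1(C_j^{\an},\mathbb C_{\xi_j})\neq0$$
for every torsion character $\xi=(\xi_j)$. Hence the range in (i) is optimal. Moreover, $\chi(X^{\an})=\prod_j(1-g_j)$ has the sign of $(-1)^{d-b}$.
\end{ex}

\begin{rem}
Our theorems do not contain the main theorem of \cite{hsww}, which also covers tropical varieties that are only locally realizable. We say nothing about torsion coefficients or about ground fields of positive characteristic.
\end{rem}

Section \ref{sec2} states the results which we quote and derives two lemmas from them. Theorem \ref{main} is proved in Section \ref{sec3}. Section \ref{sec4} contains an injectivity theorem for dual complexes and the proof of Theorem \ref{main2}. Section \ref{sec5} gives a $p$-adic version.

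The field $k$ is abstractly isomorphic to $\mathbb C$. We may therefore apply to schemes over $k$ any purely algebraic statement proved over $\mathbb C$.

\section{Preliminaries}\label{sec2}

\begin{say}[Berkovich spaces]\label{top}
Analytifications are taken over the completion $K$ of $k$. If $X$ is projective of dimension $d$, then $X^{\an}$ is locally contractible and is homotopy equivalent to a finite complex of dimension at most $d$ (see \cite[Chapter 14]{hl}). Hence the cohomology of a local system on $X^{\an}$ vanishes above degree $d$. For a local system of rank one, the Euler characteristic equals $\chi(X^{\an})$, and each Betti number is upper semicontinuous as a function of the character.
\end{say}

\begin{say}[Du Bois complexes]\label{dubois}
For a projective scheme $X$, we set $\DB_X=R\varepsilon_*\mathcal O_{X_\bullet}$, where $\varepsilon:X_\bullet\to X_{\mathrm{red}}$ is a hyperresolution (see \cite{dubois} and \cite{gnpp}). This is a bounded complex with coherent cohomology, and its formation commutes with \'etale base change. Over $\mathbb C$, the composition
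$$H^i(X,\mathbb C)\to H^i(X,\mathcal O_X)\to H^i(X,\DB_X)$$
is surjective and identifies the last group with $\Gr^0_FH^i(X,\mathbb C)$. That group vanishes for $i>\dim X$.
\end{say}

\begin{say}[Limit mixed Hodge structures]\label{limit}
After replacing $(C,o)$ with a finite cover and shrinking it, a projective $k$-scheme $X$ spreads out to a family over $C\setminus\{o\}$ with fibers $X_t$. We may assume that the groups $H^i(X_t,\mathbb Q)$ form a variation of mixed Hodge structure. Its Hodge bundles extend over $o$, and their fibers at $o$ give the Hodge filtration of the limit mixed Hodge structure $H^i_{\lim}(X)$ (see \cite[Chapter 14]{ps}). These constructions are functorial in $X$.
\end{say}

\begin{thm}[Berkovich \cite{berk-hodge}]\label{berk}
For projective schemes $X$ over $k$, there is a functorial isomorphism
$$H^i(X^{\an},\mathbb Q)\simeq W_0H^i_{\lim}(X).$$
\end{thm}

We use this theorem in the following form. A subscript $\xi$ denotes an eigenspace.

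\begin{lem}\label{compare}
Let a finite abelian group $G$ act on a projective $k$-scheme $X$. For every character $\xi$ of $G$,
$$\dim_{\mathbb C}H^i(X^{\an},\mathbb C)_\xi\leq\dim_kH^i(X,\DB_X)_\xi.$$
\end{lem}

\begin{proof}
The piece $F^0$ is the whole of $H^i_{\lim}(X)\otimes\mathbb C$. Hence only Hodge types $(p,q)$ with $p,q\geq0$ occur. Thus $W_0$ has type $(0,0)$, and $W_0\otimes\mathbb C$ injects $G$-equivariantly into $\Gr^0_FH^i_{\lim}(X)$.

By \ref{limit}, the multiplicity of $\xi$ in $\Gr^0_FH^i_{\lim}(X)$ equals its multiplicity in $\Gr^0_FH^i(X_t,\mathbb C)=H^i(X_t,\DB_{X_t})$ for general $t$. Spread out a hyperresolution of $X$ and apply generic base change. This shows that the last number is the multiplicity of $\xi$ in $H^i(X,\DB_X)$. We conclude by Theorem \ref{berk}.
\end{proof}

\begin{say}[Uniformization]\label{unif}
We refer to \cite{bl} and \cite[Section 6.5]{berk-book} for the following facts. Let $A$ be an abelian variety of dimension $g$ and abelian rank $b$, and set $r=g-b$. Analytically $A_K=E/\Lambda$. Here $E$ is an extension of an abelian variety with good reduction by a torus of dimension $r$, and $\Lambda\simeq\mathbb Z^r$. The map $E^{\an}\to A^{\an}$ is the universal topological covering.

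A character $\xi:\Lambda\to K^*$ defines a line bundle $P_\xi$ on $A_K$. This gives an analytic homomorphism
$$u:\Hom(\Lambda,\mathbb G_m)\to\widehat A_K=\Pic^0(A_K).$$
Its source is the torus in the uniformization of $\widehat A_K$, and its kernel is discrete.

Assume that $\xi$ has finite order. Then it takes values in $\mathbb C^*$, and $P_\xi=\mathbb C_\xi\otimes\mathcal O$. The topological covering $A_\xi=E/\ker\xi\to A_K$ is a cyclic isogeny. Both $A_\xi$ and $P_\xi$ are defined over $k$, because $k$ is algebraically closed.
\end{say}

\begin{lem}\label{dense}
Let $B\subset\widehat A$ be the Zariski closure of the set of all $P_\xi$ with $\xi$ of finite order. Then $B$ is an abelian subvariety of codimension at most $b$.
\end{lem}

\begin{proof}
Since $B$ is the closure of a divisible subgroup, it is a connected algebraic subgroup. Let $T$ be the affinoid subdomain $|x_1|=\cdots=|x_r|=1$ of $\Hom(\Lambda,\mathbb G_m)$. Let $h$ be an analytic function on $T$ which vanishes on $T\cap u^{-1}(B_K)$.

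Suppose that $h\neq0$, and scale $h$ to have Gauss norm one. Its reduction is a non-zero Laurent polynomial. It vanishes at all torsion points of the torus over the residue field, which is impossible. Thus $h=0$, and so $u(T)\subset B_K$. The fibers of $u$ are discrete. Therefore $\dim B\geq r$.
\end{proof}

\section{Vanishing theorems}\label{sec3}

We begin with a vanishing lemma of Kodaira type. The lemma is not new in substance. Its proof is the covering argument of Esnault--Viehweg and Koll\'ar (see \cite{ev} and \cite[Chapters 9 and 12]{kollar}), in the form for Du Bois complexes due to Kov\'acs and Schwede \cite{ks}. For the role of cohomology with compact support in such arguments, see also \cite[1.2]{fujino}.

\begin{lem}\label{kodaira}
Let $X$ be a complex projective scheme with $\dpt\mathcal O_{X,x}\geq\delta$ at all closed points, and let $M$ be an ample line bundle. Then
$$H^i(X,\DB_X\otimes M^{-1})=0\quad\text{for all } i<\delta.$$
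\end{lem}

\begin{proof}
Choose $n\geq2$ such that $M^n$ is very ample, and take a general member $H\in|M^n|$. Let
$$\pi:Y=\Spec_X\bigoplus_{j=0}^{n-1}M^{-j}\to X$$
be the cyclic cover branched along $H$. By Bertini's theorem, a hyperresolution of $X$ pulls back to a hyperresolution of $Y$. Hence
$$\pi_*\DB_Y\simeq\bigoplus_{j=0}^{n-1}\DB_X\otimes M^{-j},$$
compatibly with the decomposition of $\pi_*\mathcal O_Y$ (cf.~\cite[Section 3]{ks}).

We work in the classical topology. Let $\mathcal L\subset\pi_*\mathbb C_Y$ be the eigensheaf contained in $M^{-1}$. Taking eigenspaces in \ref{dubois} for $Y$, we see that the composition
$$H^i(X,\mathcal L)\to H^i(X,M^{-1})\to H^i(X,\DB_X\otimes M^{-1})$$
is surjective.

The cover $\pi$ is totally ramified over $H$. So the stalks of $\mathcal L$ along $H$ are zero, and $H^i(X,\mathcal L)=H^i_c(X\setminus H,\mathcal L)$. It follows that $\mathcal L\subset M^{-1}(-mH)$ for every $m\geq0$. The surjection above therefore factors through $H^i(X,M^{-1-mn})$. For $i<\delta$ and $m\gg0$, this group is zero by the depth assumption (see \cite[Expos\'e XII, Section 1]{sga2}).
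\end{proof}

\begin{lem}\label{perfect}
Let $\mathcal G$ be a perfect complex on a smooth variety $T$ such that $\mathcal H^i(\mathcal G)=0$ for $i<\delta$. Then the closed set
$$\{p\in T\mid H^i(\mathcal G\otimes^Lk(p))\neq0\}$$
has codimension at least $\delta-i$.
\end{lem}

\begin{proof}
Let $p$ be the generic point of a component of this set, of codimension $c$. The residue field $k(p)$ has a free resolution of length $c$ over $\mathcal O_{T,p}$. Hence $\mathcal G\otimes^Lk(p)$ has no cohomology below degree $\delta-c$. Thus $i\geq\delta-c$.
\end{proof}

Next we apply Hacon's method \cite{hacon} to the Du Bois complex. For the same method in the setting of mixed Hodge modules, see \cite{popa-schnell}.

\begin{prop}\label{coherent}
Let $f:X\to A$ be a finite morphism to a complex abelian variety, with $\dpt\mathcal O_{X,x}\geq\delta$ at all closed points. Then
$$V^i=\{P\in\widehat A\mid H^i(X,\DB_X\otimes f^*P)\neq0\}$$
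is closed of codimension at least $\delta-i$.
\end{prop}

\begin{proof}
Let $\mathcal P$ be the Poincar\'e bundle on $A\times\widehat A$, and let $p_1$, $p_2$ be the projections. We set
$$\mathcal F=f_*\DB_X,\qquad\mathcal G=Rp_{2*}(p_1^*\mathcal F\otimes\mathcal P).$$
The derived fiber of $\mathcal G$ at $P$ is $R\Gamma(X,\DB_X\otimes f^*P)$. By Lemma \ref{perfect}, it suffices to prove that $\mathcal H^i(\mathcal G)=0$ for $i<\delta$.

Let $N$ be an ample line bundle on $\widehat A$, and let $\varphi:\widehat A\to A$ be the associated isogeny. By Mukai \cite[Proposition 3.11]{mukai}, $\widehat N=Rp_{1*}(\mathcal P\otimes p_2^*N)$ is a vector bundle, and $\varphi^*\widehat N$ is a direct sum of copies of $N^{-1}$. The projection formula gives
$$H^i(\widehat A,\mathcal G\otimes N)\simeq H^i(A,\mathcal F\otimes\widehat N).$$

Let $f':X'\to\widehat A$ be the base change of $f$ by $\varphi$. The sheaf $\mathcal O_A$ is a direct summand of $\varphi_*\mathcal O_{\widehat A}$. Hence the right-hand side is a direct summand of a sum of copies of
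$$H^i(X',\DB_{X'}\otimes f'^*N^{-1}).$$
Now $X'$ is \'etale over $X$ and $f'^*N$ is ample. By Lemma \ref{kodaira}, we obtain $H^i(\widehat A,\mathcal G\otimes N)=0$ for $i<\delta$.

When $N$ is sufficiently ample, this group equals $H^0(\widehat A,\mathcal H^i(\mathcal G)\otimes N)$, and $\mathcal H^i(\mathcal G)\otimes N$ is globally generated. Hence $\mathcal H^i(\mathcal G)=0$ for $i<\delta$.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{gv}
Let $A$ be an abelian variety over $k$ of abelian rank $b$ and set $\Lambda=\pi_1(A^{\an})$. Let $f:X\to A$ be a finite morphism such that $\dpt \mathcal O_{X,x}\geq\delta$ for every closed point $x\in X$.
\begin{itemize}
\item[(i)] For every $\xi$ in a non-empty Zariski open subset of $\Hom(\Lambda,\mathbb C^*)$, we have $H^i(X^{\an},\mathbb C_\xi)=0$ for all $i<\delta-b$.
\item[(ii)] If $b=0$ and $X$ is Cohen--Macaulay of pure dimension $d$, then
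$$0\leq(-1)^d\chi(X^{\an})\leq(-1)^d\chi(X,\DB_X).$$
\end{itemize}
\end{thm}

\begin{proof}
\setcounter{step}{0}
\begin{step}
Let $\xi$ be a character of $\Lambda$ of finite order, and set $X_\xi=X\times_AA_\xi$. The morphism $X_\xi\to X$ is \'etale and Galois with group $\Lambda/\ker\xi$. By \ref{unif}, $X_\xi^{\an}\to X^{\an}$ is a topological covering with the same group.

The local system $\mathbb C_\xi$ is an eigensheaf of the direct image of the constant sheaf. The eigensheaf of the direct image of $\mathcal O_{X_\xi}$ for the same character is $f^*P_\xi$. Lemma \ref{compare} for $X_\xi$ therefore gives
\begin{equation}\label{ineq}
\dim_{\mathbb C}H^i(X^{\an},\mathbb C_\xi)\leq\dim_kH^i(X,\DB_X\otimes f^*P_\xi)
\end{equation}
for every $i$. By \ref{dubois} for $X_\xi$, both sides vanish for $i>\dim X$.
\end{step}

\begin{step}\label{step2}
Let $B\subset\widehat A$ be as in Lemma \ref{dense}, and let $V^i$ be as in Proposition \ref{coherent}. For $i<\delta-b$, we have
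$$\codim V^i\geq\delta-i>b\geq\codim B.$$
So $B$ is not contained in the closed set $\bigcup_{i<\delta-b}V^i$. By the definition of $B$, there is a character $\xi$ of finite order such that $P_\xi$ lies outside this set. Then \eqref{ineq} shows that $H^i(X^{\an},\mathbb C_\xi)=0$ for all $i<\delta-b$. This condition on $\xi$ is Zariski open by \ref{top}, which proves (i).
\end{step}

\begin{step}
In (ii), we take $\delta=d$ and choose $\xi$ as in Step \ref{step2}. Both sides of \eqref{ineq} then vanish for $i\neq d$. Hence
$$(-1)^d\chi(X^{\an})=\dim H^d(X^{\an},\mathbb C_\xi)\geq0.$$
The function $\chi(X,\DB_X\otimes f^*P)$ is constant on $\widehat A$, so
$$(-1)^d\chi(X,\DB_X)=\dim H^d(X,\DB_X\otimes f^*P_\xi).$$
The upper bound is now \eqref{ineq} for $i=d$.
\end{step}
This completes the proof.
\end{proof}

\section{Dual complexes}\label{sec4}

Section \ref{sec3} uses only characters of finite order. To control all the characters, we need a statement for arbitrary local systems.

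\begin{say}[Semistable degenerations]
Let $\mathcal X\to D$ be a projective morphism from a complex manifold onto a disc. We assume that it has connected fibers, that it is smooth outside the origin, and that $X_0$ is a reduced simple normal crossing divisor. The dual complex $\Delta$ has one $p$-cell $\sigma$ for each irreducible component $X_\sigma$ of an intersection of $p+1$ components of $X_0$. For $t\neq0$, there are natural maps $X_t\to X_0\to\Delta$, well defined up to homotopy. We denote their composition by $\kappa$.

A local system $\mathcal L$ on $\Delta$ assigns a vector space $\mathcal L_\sigma$ to each cell, together with compatible isomorphisms for the face relations. Its pull-back to $X_0$, again denoted by $\mathcal L$, is constant with value $\mathcal L_\sigma$ on $X_\sigma$.

We use two results of Steenbrink (see \cite{steenbrink} and \cite[Chapter 11]{ps}). First, the complex of nearby cycles satisfies
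$$\psi\mathbb C\simeq\Omega^\bullet_{\mathcal X/D}(\log X_0)\otimes\mathcal O_{X_0}$$
in the derived category of $X_0$. Under this isomorphism, the natural map $\mathbb C_{X_0}\to\psi\mathbb C$ is the inclusion of the constants. Second, $\kappa^*H^i(\Delta,\mathbb Q)$ is the weight zero part of the limit mixed Hodge structure on $H^i(X_t,\mathbb Q)$.
\end{say}

For constant coefficients, the next theorem is classical. So is the use of antiholomorphic forms in its proof (cf.~\cite{friedman}).

\begin{thm}[Injectivity theorem for dual complexes]\label{inj}
Let $\mathcal L$ be a local system of complex vector spaces on $\Delta$, possibly of infinite rank. Then
$$\kappa^*:H^i(\Delta,\mathcal L)\to H^i(X_t,\kappa^*\mathcal L)$$
is injective for every $i$.
\end{thm}

\begin{proof}
The specialization map $X_t\to X_0$ is proper. Hence the projection formula gives $H^i(X_t,\kappa^*\mathcal L)=H^i(X_0,\mathcal L\otimes\psi\mathbb C)$. By Steenbrink's isomorphism, the inclusion $\mathbb C_{X_0}\to\mathcal O_{X_0}$ factors through $\psi\mathbb C$. Therefore it suffices to show that
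\begin{equation}\label{toO}
H^i(\Delta,\mathcal L)\to H^i(X_0,\mathcal L\otimes_{\mathbb C}\mathcal O_{X_0})
\end{equation}
is injective.

We combine the Mayer--Vietoris resolution of $\mathcal O_{X_0}$ with the Dolbeault resolutions on the strata. Since the strata are compact, the target of \eqref{toO} is the cohomology of the double complex
$$K^{p,q}=\bigoplus_{\dim\sigma=p}\mathcal L_\sigma\otimes_{\mathbb C}A^{0,q}(X_\sigma).$$
Holomorphic forms on the projective manifolds $X_\sigma$ are closed, and they restrict to holomorphic forms. Thus
$$K_1^{p,q}=\bigoplus_{\dim\sigma=p}\mathcal L_\sigma\otimes_{\mathbb C}\overline{H^0(X_\sigma,\Omega^q_{X_\sigma})}$$
is a double subcomplex on which $\overline\partial$ is zero. By Hodge theory, $K_1\to K$ is a quasi-isomorphism for each fixed $p$. It is therefore a quasi-isomorphism of total complexes.

The total complex of $K_1$ is the direct sum of its rows. The row $q=0$ is the cellular cochain complex of $\Delta$ with coefficients in $\mathcal L$, and its inclusion induces \eqref{toO}. So \eqref{toO} is split injective.
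\end{proof}

We combine this with the idea of deducing generic vanishing from a Stein covering, which is due to Bhatt, Schnell, and Scholze \cite{bss}.

\begin{thm}\label{dual}
In the situation of Theorem \ref{main2}, we have $H^i_c(\widetilde\Delta,\mathbb C)=0$ for $i\neq d$. The set of all $\xi\in\Hom(\Gamma,\mathbb C^*)$ with $H^i(\Delta,\mathbb C_\xi)\neq0$ has codimension at least $d-i$.
\end{thm}

\begin{proof}
Let $f:X_t\to A_t$ be a fiber of the given finite morphism, with $t$ close to $o$, and set $g=\dim A_t$. Let $\widetilde X_t\to X_t$ be the pull-back of $\widetilde\Delta\to\Delta$ by $\kappa$.

\setcounter{step}{0}
\begin{step}
We show that $\widetilde X_t$ is Stein. Since $A$ is totally degenerate, $W_0=W_1$ on $H^1(A_t,\mathbb Q)$, and this subspace has dimension $g$. Let $N\subset H_1(A_t,\mathbb Z)$ be its annihilator. Then $N$ has rank $g$ and $N_{\mathbb Q}=W_{-2}H_1(A_t,\mathbb Q)$. By weights, $N$ is isotropic for the Riemann form of a polarization.

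A Riemann form is non-zero on every complex line. Hence $N_{\mathbb R}\subset\operatorname{Lie}A_t$ contains no complex line, and a basis of $N$ is a complex basis of $\operatorname{Lie}A_t$. Thus
$$A'=\operatorname{Lie}A_t/N\simeq(\mathbb C^*)^g.$$
The manifold $Y=X_t\times_{A_t}A'$ is finite over $A'$, so it is Stein. We have
$$f^*W_0H^1(A_t,\mathbb Q)\subset W_0H^1(X_t,\mathbb Q)=\kappa^*H^1(\Delta,\mathbb Q).$$
Hence $f_*$ maps the kernel of $\pi_1(X_t)\to\Gamma$ into $N$. It follows that each component of $\widetilde X_t$ is an unramified covering of a component of $Y$. Therefore $\widetilde X_t$ is Stein.
\end{step}

\begin{step}
By Poincar\'e duality and the Andreotti--Frankel theorem,
$$H^i_c(\widetilde X_t,\mathbb C)\simeq H_{2d-i}(\widetilde X_t,\mathbb C)=0\quad\text{for } i<d.$$
Let $\mathcal L$ be the local system on $\Delta$ with fiber $\mathbb C[\Gamma]$. Then
$$H^i(\Delta,\mathcal L)=H^i_c(\widetilde\Delta,\mathbb C),\qquad H^i(X_t,\kappa^*\mathcal L)=H^i_c(\widetilde X_t,\mathbb C).$$
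Theorem \ref{inj} gives $H^i_c(\widetilde\Delta,\mathbb C)=0$ for $i<d$. For $i>d$, the same holds because $\dim\Delta\leq d$.
\end{step}

\begin{step}
The cellular cochain complex of $\Delta$ with coefficients in $\mathcal L$ is a finite complex of finitely generated free $\mathbb C[\Gamma]$-modules. Its fiber at $\xi$ computes $H^\bullet(\Delta,\mathbb C_\xi)$. We have just seen that it is exact below degree $d$.
\end{step}
The bound on the codimension now follows from Lemma \ref{perfect}.
\end{proof}

\section{The $p$-adic case}\label{sec5}

Finally, we consider varieties over $\overline{\mathbb Q}_p$ and take analytifications over $\mathbb C_p$. The facts in \ref{top} and \ref{unif} remain valid, with torsion characters taking values in $\overline{\mathbb Q}_p$. So does the proof of Lemma \ref{dense}. We fix a prime $\ell\neq p$ and quote two theorems.

\begin{itemize}
\item[(a)] (Berkovich \cite{berk-tate}.) For a projective scheme $X$ over $\overline{\mathbb Q}_p$, the natural map $H^i(X^{\an},\mathbb Q_\ell)\to H^i_{\text{\'et}}(X,\mathbb Q_\ell)$ is injective.
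\item[(b)] (Kr\"amer--Weissauer \cite{kw}.) Let $\mathcal F$ be a perverse sheaf on a complex abelian variety $A$. There are finitely many non-zero abelian subvarieties $A_j$ and characters $\eta_j$ of $\pi_1(A_j)$ with the following property. If a character $\eta$ of $\pi_1(A)$ restricts to none of the $\eta_j$, then $H^i(A,\mathcal F\otimes\mathbb C_\eta)=0$ for $i\neq0$.
\end{itemize}

\begin{thm}
Let $A$ be a totally degenerate abelian variety over $\overline{\mathbb Q}_p$. Let $f:X\to A$ be a finite morphism, where $X$ is a local complete intersection of pure dimension $d$. Then $H^i(X^{\an},\mathbb C_\xi)=0$ for $i\neq d$ and general $\xi\in\Hom(\Lambda,\mathbb C^*)$. In particular, $(-1)^d\chi(X^{\an})\geq0$.
\end{thm}

\begin{proof}
We fix isomorphisms $\overline{\mathbb Q}_p\simeq\mathbb C\simeq\overline{\mathbb Q}_\ell$. Since $X$ is a local complete intersection and $f$ is finite, $\mathcal F=f_*\mathbb C_X[d]$ is perverse.

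Torsion characters of $\pi_1(A(\mathbb C))$ correspond to torsion points of $\widehat A$. Those excluded in (b) lie in finitely many fibers of the surjections $\widehat A\to\widehat A_j$. Hence they lie in a proper closed subset of $\widehat A$. By Lemma \ref{dense}, there is a torsion character $\xi$ of $\Lambda$ such that $P_\xi$ lies outside this subset.

Apply (a) to $X_\xi=X\times_AA_\xi$ and take eigenspaces. We find that $H^i(X^{\an},\mathbb C_\xi)$ embeds into $H^{i-d}(A(\mathbb C),\mathcal F\otimes\mathbb C_\eta)$, where $\eta$ corresponds to $P_\xi$. By (b), this group vanishes for $i\neq d$. Both assertions now follow from \ref{top}.
\end{proof}

\end{document}
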